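# Sharp non-existence criteria for logistic-type inequalities on complete manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pigola, Rigoli and Setti proved that $u\Delta u+au^2-bu^{\sigma+1}\ge -A|\nabla u|^2$ has no non-trivial non-negative solution on a complete manifold, assuming a spectral condition, bounds on $a_+$, and a polynomial volume bound. We strengthen this theorem in two ways. First, the bounds on $a_+$ can be dropped, while the volume bound is relaxed to an integral test with a larger critical exponent. Second, the polynomial volume bound can be replaced by the Liouville property for $a\equiv0$, which allows Gaussian growth, while the bound on $\int a_+$ is relaxed to an integral test. Both tests are sharp for all admissible parameters.

## 1. Introduction

Let $M$ be a connected, complete, non-compact Riemannian manifold. Let $r$ be the distance from a fixed point and $V(r)=\operatorname{vol}B_r$. For $a,b\in C^0(M)$ with $b>0$, and constants $\sigma>1$ and $A\in\mathbb R$, consider

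$$u\Delta u+a u^2-b u^{\sigma+1}\ge -A|\nabla u|^2. \tag{1}$$

A *solution* is a continuous function $u\ge0$ that is locally Lipschitz on $\{u>0\}$ and satisfies (1) weakly there. This includes all non-negative $C^2$ solutions. The case $A=0$ covers the logistic and Yamabe-type equation $\Delta u+au-bu^\sigma=0$.

We assume that, for some $H>0$, the bottom of the spectrum of $-\Delta-Ha$ is non-negative:

$$H\int a\phi^2\le\int|\nabla\phi|^2\qquad\text{for all }\phi\in \mathrm{Lip}_c(M). \tag{2}$$

### Previous results

The main non-existence theorem of Pigola, Rigoli and Setti is the following.

**Theorem ([PRS, §3]).** *Assume (2) with $H\ge1$, and $b\ge c(1+r)^{-\mu}$ with $0\le\mu\le2$. Suppose that*

$$A\le1,\qquad A<H-1,\qquad \sigma\le 2H+1,\qquad \sigma<2H-A,$$

$$\sup_M\frac{a_+}b<\infty,\qquad \int_{B_r}a_+=O(r^{2-\mu}\log r),\qquad V(r)=O\big(r^{2+(2-\mu)\frac{2H}{\sigma-1}}\log r\big).$$

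*Then every non-negative $C^2$ solution of (1) vanishes.*

We know of no later improvement of these hypotheses on general manifolds. The closest related results are as follows.

* Pigola and Veronelli [PV], following Schoen–Simon–Yau and Bérard, treat $b=0$, $a\ge0$ and $H>1+A>0$. They show that $u$ is constant if $\int_{B_r}u^{2g}=o(r^2)$ for some $g$ strictly between the roots of $g^2-2Hg+H(1+A)$.
* For $a\equiv0$, Liouville theorems hold under far weaker volume conditions; see [PRS2, BMPR].
* Qin and Sun [QS] proved that $-\Delta W\ge W^q$, $q>1$, has no positive solution if $\int^\infty r^{2q-1}V(r)^{1-q}dr=\infty$. This was conjectured in [GSV] and refines [GS].
* Rossi and Tough [RT] found a sharp dimension threshold for steady states of the Fisher–KPP equation on $\mathbb R^n$. We claim no priority for Euclidean Fisher–KPP consequences of our results.

### New results

Throughout, we assume $b\ge\beta(r)$, where $\beta$ is a smooth positive function on $[0,\infty)$ with $\int_0^\infty\sqrt\beta=\infty$. Put

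$$\rho(x)=\int_0^{r(x)}\sqrt\beta,\qquad D_R=\{\rho<R\},\qquad m(R)=\int_{D_R}\beta,\qquad \mathcal E(R)=\frac{m(2R)-m(R)}{R^2}.$$

If $\beta=1$, then $\rho=r$ and $m=V$. For $A\le H-1$ define

$$p=2H+2\sqrt{H(H-1-A)},\qquad \nu=\frac{\sigma-1}{p},\qquad 
\omega=\begin{cases}1,&A<H-1,\\ \dfrac1{2+\nu},&A=H-1.\end{cases}$$

The first theorem assumes nothing about $a$ except (2).

**Theorem A.** *Let $H>0$, $\sigma>1$ and $A\le H-1$, and assume (2). If*

$$\int_1^\infty\big(R^2\,\mathcal E(R)^{-\nu}\big)^{\omega}\,\frac{dR}R=\infty, \tag{3}$$

*then every solution of (1) vanishes.*

For the second theorem, let $\kappa=1+A$ if $A>-1$ and $\kappa=1$ otherwise. Put $\tau=1+(\sigma-1)/\kappa$, and consider the Keller–Osserman property:

**(KO)** If $v\ge0$ is continuous on $M$, locally Lipschitz on $\{v>0\}$, and satisfies $\Delta v\ge bv^\tau$ weakly there, then $v\equiv0$.

By scaling $v$, one may replace $b$ in (KO) by any positive multiple of $b$. For $A>-1$, the substitution $v=u^{1+A}$ shows that (KO) says exactly that (1) with $a\equiv0$ has only the zero solution. In that range, (KO) is therefore the weakest possible geometric hypothesis in part (i) below.

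**Theorem B.** *Let $H>0$, $\sigma>1$ and $A<H-1$, and assume (2). Let $N:[1,\infty)\to(0,\infty)$ be continuous and strictly increasing to $\infty$, with $N(2R)\le\Lambda N(R)$ for some $\Lambda\ge2$. Suppose that*

$$\int_{D_R}a_+\le N(R)\quad(R\ge1),\qquad \int_1^\infty R\,N(R)^{-\nu}\,dR=\infty. \tag{4}$$

*Assume also one of the following:*

*(i) $\sup a_+/b<\infty$ and (KO) holds;*

*(ii) $\log m(R)=o(R)$.*

*Then every solution of (1) vanishes. Moreover, (KO) holds whenever $\liminf_{R\to\infty}R^{-2}\log m(R)<\infty$.*

For the weights considered in [PRS], these theorems give the following.

**Corollary.** *Assume (2), $A<H-1$ and $b\ge c(1+r)^{-\mu}$ with $0\le\mu<2$. Put $d=(2-\mu)p/(\sigma-1)$. Then (1) has only the zero solution under either of these conditions:*

*(a) $\int^\infty r^{1-\mu}\big(r^2/V(r)\big)^\nu dr=\infty$, which holds if $V(r)=O\big(r^{2+d}(\log r)^{1/\nu}\big)$;*

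*(b) $\sup a_+/b<\infty$, $\ \int_{B_r}a_+=O\big(r^d(\log r)^{1/\nu}\big)$, and $\liminf r^{\mu-2}\log V(r)<\infty$.*

*For $\mu=2$ the same conclusion holds under either of these conditions:*

*(a) $V(r)=O\big(r^2(\log r)^{1+2/\nu}\big)$;*

*(b) $\sup a_+/b<\infty$, $\ \int_{B_r}a_+=O\big((\log r)^{2/\nu}\big)$, and $\liminf(\log r)^{-2}\log V(r)<\infty$.*

Under the hypotheses of [PRS] we have $p>2H\ge\sigma-1$, so $\nu<1$. Thus **each of (a) and (b) separately contains the theorem of [PRS]**. The restrictions $H\ge1$, $A\le1$, $\sigma\le2H+1$ and $\sigma<2H-A$ are also removed.

For example, take $b=1$, $A=0$ and $H=\sigma=2$. The theorem of [PRS] needs bounded $a_+$, $\int_{B_r}a_+=O(r^2\log r)$ and $V=O(r^{10}\log r)$. By (a), the bound $V=O(r^{10+4\sqrt2})$ alone suffices. By (b), it also suffices that $a_+$ is bounded, $\int_{B_r}a_+=O(r^{8+4\sqrt2})$ and $V\le e^{Cr^2}$.

Both integral tests are optimal. If $\mathcal E(R)$ or $N(R)$ is comparable to $R^{2/\nu}\ell(R)$, the corresponding test reads $\int^\infty\ell^{-\nu\omega}\,dR/R=\infty$.

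**Theorem C.** *Fix $n\ge2$, $H>0$, $\sigma>1$, $A\le H-1$ and $\beta$. Let $\ell:[1,\infty)\to[1,\infty)$ be smooth and non-decreasing, with*

$$\ell(2R)\le C\ell(R),\qquad \int_1^\infty\ell(R)^{-\nu\omega}\frac{dR}R<\infty.$$

*Then there are a complete metric on $\mathbb R^n$ with $\mathcal E(R)\asymp R^{2/\nu}\ell(R)$, smooth functions $a,b$ satisfying (2) and $\beta\le b\le C\beta$, and a smooth $u>0$ satisfying (1) with equality.*

*If $A<H-1$, then in addition $a>0$, $\int_{D_R}a\le CR^{2/\nu}\ell(R)$, and both (i) and (ii) of Theorem B hold.*

When $A>H-1$, no such Liouville theorem holds on any manifold; see Remark 2.

**Method.** The number $p/2$ is the endpoint of the interval in [PV]. At this endpoint the Caccioppoli inequality loses its gradient term but keeps a cross term. We control the cross term by adding a subcritical inequality normalized at a free level $t$. For Theorem B we also truncate at that level. The truncation costs only a multiple of $t^p\int a_+$, and no volume term appears (Lemma 3). We then adapt the summation argument of [QS, Lemma 2.1] so that the level can vary with the radius.

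## 2. Two energy inequalities

Let $u$ be a solution, and assume (2) and $A\le H-1$. Write

$$k=1+A\le H,\qquad \delta=\sigma-1,\qquad s=p+\delta,\qquad s'=p+\frac\delta2,\qquad P=\frac{2s}\delta=2+\frac2\nu.$$

In this section, the positive constants $c,C$ depend only on $H,A,\sigma$.

On $\{u>0\}$, the function $h=\log u$ satisfies weakly

$$\Delta h+k|\nabla h|^2+a\ge bu^\delta. \tag{5}$$

Fix $t>0$ and $0\le\eta\in\mathrm{Lip}_c(M)$, and put

$$y=\log(u/t),\qquad X=\eta\langle\nabla h,\nabla\eta\rangle.$$

Integrals involving $h$ or $y$ are taken over $\{u>0\}$.

Call $F:\mathbb R\to[0,\infty)$ a *profile* if it is locally Lipschitz, piecewise $C^1$, and zero near $-\infty$. Then $F(y)\eta^2$ is Lipschitz with compact support in $\{u>0\}$. Corners of $F$ are harmless, since $\nabla h=0$ almost everywhere on each level set of $h$. Testing (5) with $F(y)\eta^2$ gives

$$\int bu^\delta F\eta^2+\int(F'-kF)|\nabla h|^2\eta^2\le\int aF\eta^2-2\int FX. \tag{6}$$

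Take $F=G^2$ for a profile $G$, and apply (2) to $\phi=G(y)\eta$. This gives

$$\int bu^\delta G^2\eta^2+\int\mathcal Q[G]\,|\nabla h|^2\eta^2\le2\int\Big(\frac{GG'}H-G^2\Big)X+\frac1H\int G^2|\nabla\eta|^2, \tag{7}$$

where $\mathcal Q[G]=2GG'-kG^2-G'^2/H$. For exponentials,

$$\mathcal Q[e^{gy}]=Q(g)e^{2gy},\qquad Q(g)=H-k-\frac{(g-H)^2}H,\qquad Q(p/2)=0.$$

**Lemma 1.** *For $g\ge H$, inequality (7) holds with $G=e^{gy}$, and all its integrals converge absolutely.*

*Proof.* Use (6) with $F=(e^{2gy}-\varepsilon)_+$. On $\{F>0\}$ we have $F'-kF\ge He^{2gy}$ and

$$2F|X|\le\tfrac H2e^{2gy}|\nabla h|^2\eta^2+\tfrac2He^{2gy}|\nabla\eta|^2.$$

Hence $\int_{\{F>0\}}e^{2gy}|\nabla h|^2\eta^2$ is bounded independently of $\varepsilon$, and so $\int e^{2gy}|\nabla h|^2\eta^2<\infty$. Now use (7) with $G=(e^{gy}-\varepsilon)_+$ and let $\varepsilon\to0$ by dominated convergence. ∎

For the rest of this section assume $A<H-1$, so that $p/2>H$. Fix $g\in[H,p/2)$ with $p-2g\le\delta/2$. Then

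$$Q(g)>0,\qquad 0<2g<p<2p-2g\le s'<s. \tag{8}$$

**Lemma 2.** *For all $t>0$ and $0\le\eta\in\mathrm{Lip}_c(M)$,*

$$\int bu^s\eta^2\le Ct^p\int\big(1+(u/t)^{s'}\big)|\nabla\eta|^2.$$

*Proof.* Put $v=u/t$. Adding (7) for $G=e^{py/2}$ and for $G=e^{gy}$ gives

$$\int bu^\delta v^p\eta^2+Q(g)\int v^{2g}|\nabla h|^2\eta^2\le C\int(v^{2g}+v^p)\big(|X|+|\nabla\eta|^2\big).$$

By Young's inequality,

$$C(v^{2g}+v^p)|X|\le Q(g)v^{2g}|\nabla h|^2\eta^2+C'(v^{2g}+v^{2p-2g})|\nabla\eta|^2.$$

By (8), every power of $v$ that multiplies $|\nabla\eta|^2$ is at most $1+v^{s'}$. Cancel the gradient terms and multiply by $t^p$. ∎

For the truncated version, define

$$\Theta_t=u^s\min\{\log_+(u/t),1\}.$$

This function is non-increasing in $t$ and is positive exactly on $\{u>t\}$.

**Lemma 3.** *For all $t>0$ and $0\le\eta\in\mathrm{Lip}_c(M)$,*

$$\int b\,\Theta_t\,\eta^2\le Ct^p\int a_+\eta^2+Ct^{-\delta}\int\Theta_t|\nabla\eta|^2.$$

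*Proof.* Let $\chi(y)=\min\{(y-1)_+,1\}$, and put

$$G_1=\chi e^{py/2},\qquad G_2=\chi e^{gy},\qquad \Gamma=\mathcal Q[G_1]+\mathcal Q[G_2].$$

Then $\Gamma=0$ for $y<1$ and $\Gamma=Q(g)e^{2gy}$ for $y>2$. On $(1,2)$ we have $\Gamma\ge-C_1$ for some constant $C_1>0$.

We compensate for the negative part of $\Gamma$ with a bounded profile. Since $k_+=\max\{k,0\}<H$, we may put $L=(C_1+1)/(H-k_+)$. Since $2g>H$, we may choose $Y\ge2$ with

$$k_+Le^{HY}\le\tfrac12Q(g)e^{2gY}.$$

Define

$$F(y)=L\big(e^{H\min\{y,Y\}}-1\big)_+.$$

On $(0,Y)$ we have $F'-kF\ge L(H-k_+)e^{Hy}\ge C_1+1$. On $(Y,\infty)$ we have $F'-kF\ge-\frac12Q(g)e^{2gy}$. Therefore, away from the corners,

$$\Gamma+F'-kF\ge ce^{2gy}\qquad(y>0).$$

All three profiles vanish for $y\le0$. With $\zeta=\min\{y_+,1\}$, their definitions give

$$F\le C,\qquad F+G_1^2\ge c\,\zeta e^{py},\qquad F+\sum_{i=1}^2\big(G_i^2+|G_iG_i'|\big)\le C\zeta e^{py}.$$

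Add (6) for $F$ to (7) for $G_1$ and $G_2$:

$$c\int bu^\delta\zeta e^{py}\eta^2+c\int_{\{y>0\}}e^{2gy}|\nabla h|^2\eta^2\le C\int a_+\eta^2+C\int\zeta e^{py}\big(|X|+|\nabla\eta|^2\big).$$

On $\{y>0\}$, Young's inequality gives

$$C\zeta e^{py}|X|\le ce^{2gy}|\nabla h|^2\eta^2+C'\zeta^2e^{(2p-2g)y}|\nabla\eta|^2.$$

By (8), both $\zeta^2e^{(2p-2g)y}$ and $\zeta e^{py}$ are at most $\zeta e^{sy}$. Hence

$$\int bu^\delta\zeta e^{py}\eta^2\le C\int a_+\eta^2+C\int\zeta e^{sy}|\nabla\eta|^2.$$

Multiplying by $t^p$ proves the lemma. ∎

## 3. An iteration with a moving level

When $I$ does not depend on $t$, the following lemma is essentially [QS, Lemma 2.1].

**Lemma 4.** *Let $I:[1,\infty)\times(0,\infty)\to[0,\infty)$ be non-decreasing in the first variable and non-increasing in the second. Let $R_j\ge1$ and $N_j>0$ satisfy $R_{j+1}\ge2R_j$ and $\sum_jR_j^2N_j^{-\nu}=\infty$. Suppose that, for some $K\ge1$ and all $j$,*

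$$I(R_j,t)\le Kt^pN_j+\frac K{R_j^2t^\delta}\big(I(2R_j,t)-I(R_j,t)\big)\quad\text{for all }t>0, \tag{9}$$

$$I(R_j,t)\le Kt^pN_j\quad\text{whenever }R_j^2t^\delta\ge K. \tag{10}$$

*Assume either that $I$ is independent of $t$, or that $N_{j+1}\ge2N_j$ for all $j$. Then $I\equiv0$.*

*Proof.* Suppose $I(R_*,t_*)>0$. After discarding finitely many indices, we may assume $R_0\ge R_*$. Given $f_0>0$, define recursively

$$t_j=\Big(\frac{f_j}{2KN_j}\Big)^{1/p},\qquad x_j=\frac{R_j^2t_j^\delta}{2K},\qquad f_{j+1}=(1+x_j)f_j.$$

Choose $f_0$ so small that $t_0\le t_*$ and $f_0\le I(R_*,t_*)$. Then $f_0\le I(R_0,t_0)$.

We show by induction that $f_j\le I(R_j,t_j)$ and $x_j<1/2$ for all $j$. Assume the first inequality for some $j$. Then

$$0<Kt_j^pN_j=\tfrac12f_j\le\tfrac12I(R_j,t_j).$$

So (10) forces $R_j^2t_j^\delta<K$, that is, $x_j<1/2$. Inequality (9) gives

$$I(2R_j,t_j)\ge(1+x_j)I(R_j,t_j)\ge f_{j+1}.$$

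If $N_{j+1}\ge2N_j$, then $t_{j+1}\le t_j$, because $f_{j+1}\le2f_j$. Thus under either alternative,

$$I(R_{j+1},t_{j+1})\ge I(2R_j,t_j)\ge f_{j+1}.$$

This completes the induction.

Finally, $1-(1+x)^{-\nu}\ge\nu2^{-1-\nu}x$ on $[0,1]$. Since $\nu=\delta/p$, we get

$$f_j^{-\nu}-f_{j+1}^{-\nu}\ge\nu2^{-1-\nu}x_jf_j^{-\nu}=\nu(4K)^{-1-\nu}R_j^2N_j^{-\nu}.$$

The left sides sum to at most $f_0^{-\nu}$, while the right sides sum to $\infty$. This is a contradiction. ∎

## 4. Proof of Theorem A

We use the cutoffs

$$\psi_R=\min\{1,(2-\rho/R)_+\}.$$

They have compact support by completeness. Almost everywhere, $|\nabla\psi_R|^2=R^{-2}\beta\,\mathbf 1_{D_{2R}\setminus D_R}$. In particular, $\int|\nabla\psi_R|^2=\mathcal E(R)$.

The function $R^2\mathcal E(R)^{-\nu}$ is positive and continuous. Choose a maximum point of it in each interval $[2^i,2^{i+1}]$. By (3), keeping either the even or the odd $i$ produces radii $R_j$ with

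$$R_{j+1}\ge2R_j,\qquad \sum_jc_j^\omega=\infty,\qquad\text{where } c_j=R_j^2\,\mathcal E(R_j)^{-\nu}.$$

**Case $A<H-1$.** Put $I(R)=\int_{D_R}bu^s$ and $N_j=\mathcal E(R_j)$. Lemma 2 with $\eta=\psi_R$ gives (9), because $1+v^{s'}\le2+v^s$ for $v\ge0$ and $\beta\le b$.

To prove (10), apply Lemma 2 with $t=R^{-2/\delta}$ and $\eta=\psi_R^P$. Put $Z=(u/t)^s\psi_R^{2P}$. Since $2Ps'/s=2P-2$ and $t^s=t^pR^{-2}$, we obtain

$$\int bZ\le C\int_{D_{2R}\setminus D_R}\beta\,(1+Z^{s'/s})\le\frac12\int bZ+C'R^2\mathcal E(R).$$

The last step is Young's inequality. Therefore

$$\int_{D_R}bu^s\le CR^{-2/\nu}\mathcal E(R). \tag{11}$$

This estimate does not use (3). It implies (10), since $R^2t^\delta\ge1$ means $t^p\ge R^{-2/\nu}$. Lemma 4 now gives $u\equiv0$.

**Case $A=H-1$.** Here $p=2H$, and we use the nonlinear capacity method of Mitidieri and Pohozaev [MP]. In Lemma 1 with $g=H$, both the gradient term and the cross term vanish. Thus

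$$H\int bu^s\eta^2\le\int u^p|\nabla\eta|^2.$$

Take $\eta=\psi^{P/2}$ with $0\le\psi\in\mathrm{Lip}_c(M)$. Since $p/s=1-2/P$, Hölder's inequality gives

$$\int bu^s\psi^P\le C\Big(\int\beta u^s\psi^P\Big)^{1-2/P}\Big(\int\beta^{1-P/2}|\nabla\psi|^P\Big)^{2/P}.$$

Hence $\int bu^s\psi^P\le C\int\beta^{1-P/2}|\nabla\psi|^P$.

For $i<l$, put $T=\sum_{j=i}^lc_j^\omega$ and $\psi=T^{-1}\sum_{j=i}^lc_j^\omega\psi_{R_j}$. Then $\psi=1$ on $D_{R_i}$, and the gradients of the summands live on disjoint annuli. Also

$$\int\beta^{1-P/2}|\nabla\psi_{R_j}|^P=c_j^{-1/\nu},\qquad \omega P-\frac1\nu=\omega.$$

It follows that $\int_{D_{R_i}}bu^s\le CT^{1-P}$. Letting $l\to\infty$ and then $i\to\infty$ gives $u\equiv0$. ∎

## 5. Proof of Theorem B

Splitting $M$ into dyadic annuli and using the doubling of $N$, we have

$$\int a_+e^{-\rho/R}\le N(R)\Big(1+\sum_{i\ge0}\Lambda^{i+1}e^{-2^i}\Big)=CN(R)\qquad(R\ge1). \tag{12}$$

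### Step 1. Integrability above each level

We claim that

$$\int_{\{u>t\}}bu^se^{-\varepsilon\rho}<\infty\qquad\text{for all }t,\varepsilon>0. \tag{13}$$

Under (ii), estimate (11) gives $\int_{D_R}bu^s\le Cm(2R)=e^{o(R)}$, and (13) follows.

Now assume (i), say $a_+\le C_0b$ with $C_0>0$. Since $\kappa\ge k$, (5) shows that $w=u^\kappa$ satisfies

$$\Delta w\ge\kappa(bw^\tau-a_+w)\quad\text{weakly on }\{w>0\}.$$

Define $T$ by $T^{\tau-1}=2C_0$. On $\{w>T\}$ we have $\Delta w\ge\frac\kappa2b(w-T)^\tau$. Applying (KO) to $(w-T)_+$ gives $w\le T$.

Fix $\theta>0$, and put $\lambda=\kappa\theta^{\tau-1}$ and $f=\kappa Ta_+$. Let $\Omega_i$ be an exhaustion of $M$ by smooth relatively compact domains. Let $z_i\in H_0^1(\Omega_i)$ solve

$$-\Delta z_i+\lambda bz_i=f.$$

The maximum principle gives $0\le z_i\le z_{i+1}\le\kappa TC_0/\lambda$. The coefficients are locally bounded, so by interior $W^{2,q}$ estimates the $z_i$ increase to a bounded $C^1$ weak solution $z$ on $M$.

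Test the equation for $z_i$ with $z_ie^{-\varepsilon\rho}$. Using $\varepsilon z_i|\nabla z_i||\nabla\rho|\le|\nabla z_i|^2+\varepsilon^2bz_i^2/4$, we find

$$\Big(\lambda-\frac{\varepsilon^2}4\Big)\int bz_i^2e^{-\varepsilon\rho}\le(\sup z)\int fe^{-\varepsilon\rho}.$$

The right side is finite by (12). Hence $\int bz^2e^{-\varepsilon\rho}<\infty$ for all small $\varepsilon>0$, and therefore for all $\varepsilon>0$.

Now let $v=(w-\theta-z)_+$, so that $v\le T$. On $\{v>0\}$ we have $w>\theta$, and thus

$$\Delta v\ge(\lambda bw-f)-(\lambda bz-f)\ge\lambda bv\ge\lambda T^{1-\tau}bv^\tau.$$

By (KO), $v\equiv0$. Consequently $z>\theta$ on $\{w>2\theta\}$, and

$$\int_{\{w>2\theta\}}be^{-\varepsilon\rho}\le\theta^{-2}\int bz^2e^{-\varepsilon\rho}<\infty.$$

Since $u$ is bounded and $\theta$ is arbitrary, (13) follows.

### Step 2. Iteration

Put $I(R,t)=\int_{D_R}b\,\Theta_t$. Lemma 3 with $\eta=\psi_R$ gives, for $R\ge1$,

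$$I(R,t)\le C\Lambda t^pN(R)+CR^{-2}t^{-\delta}\big(I(2R,t)-I(R,t)\big). \tag{14}$$

Next let $J=\int b\,\Theta_te^{-\rho/R}$, which is finite by (13). Apply Lemma 3 with $\eta=e^{-\rho/(2R)}\psi_L$. This function satisfies

$$|\nabla\eta|^2\le\Big(\frac1{2R}+\frac1L\Big)^2be^{-\rho/R}.$$

Letting $L\to\infty$ and using (12), we get

$$J\le Ct^pN(R)+CR^{-2}t^{-\delta}J.$$

If $R^2t^\delta\ge2C$, the last term can be absorbed, and then

$$I(R,t)\le eJ\le2eC\,t^pN(R). \tag{15}$$

Define $N_j=\Lambda^jN(1)$, and define $R_j$ by $N(R_j)=N_j$. Then $N_{j+1}\ge2N_j$. Also $R_{j+1}\ge2R_j$, because $N(2R_j)\le N_{j+1}$. Moreover,

$$\int_{R_j}^{R_{j+1}}R\,N(R)^{-\nu}dR\le\Lambda^\nu R_{j+1}^2N_{j+1}^{-\nu},$$

so $\sum R_j^2N_j^{-\nu}=\infty$ by (4). Inequalities (14) and (15) give (9) and (10) for large $K$. By Lemma 4, $\Theta_t\equiv0$ for every $t>0$. Hence $u\equiv0$.

### Step 3. The volume condition for (KO)

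For power weights, this step is essentially the a priori estimate and weak maximum principle of [PRS2]. We include a proof for general $\beta$.

Suppose that $m(2R)\le e^{LR^2}$ along a sequence $R\to\infty$, and let $v$ be as in (KO). For $\alpha\ge2$, test the inequality with $(v-\varepsilon)_+^{\alpha-1}\eta^2$. Apply Young's inequality to the cross term and let $\varepsilon\to0$. This gives

$$\int\beta v^{\alpha+\tau-1}\eta^2\le\frac1{\alpha-1}\int v^\alpha|\nabla\eta|^2.$$

For large $R$, take $j=R^2$, $\alpha=(j-1)(\tau-1)$ and $\eta=\psi_R^j$. With $Z=v^{\tau-1}\psi_R^2$, we obtain $\int\beta Z^j\le\frac j{\alpha-1}\int\beta Z^{j-1}$. By Hölder's inequality,

$$\Big(\int\beta Z^j\Big)^{1/j}\le\frac j{\alpha-1}\,m(2R)^{1/j}.$$

Letting $R\to\infty$ along the sequence gives

$$\sup v^{\tau-1}\le \frac{e^L}{\tau-1}. \tag{16}$$

This bound is the same for every $v$ as in (KO).

Suppose that $v^*=\sup v>0$, and let $0<\varepsilon<v^*/2$. The function

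$$\tilde v=\Big(\frac{v^*}{2\varepsilon}\Big)^{\tau/(\tau-1)}(v-v^*+\varepsilon)_+$$

also satisfies $\Delta\tilde v\ge b\tilde v^\tau$ where it is positive. Its supremum is a fixed positive multiple of $\varepsilon^{-1/(\tau-1)}$. For small $\varepsilon$ this contradicts (16). Hence (KO) holds. ∎

### Proof of the Corollary

Take $\beta=c(1+r)^{-\mu}$. Note that $m(R)\le cV(r)$ when $D_R=B_r$.

Let $\mu<2$, and define $r$ by $D_{2R}=B_r$. For large $R$ we have $R\asymp r^{1-\mu/2}$ and $R\,dR\asymp r^{1-\mu}dr$. Also $\beta\asymp r^{-\mu}$ on $D_{2R}\setminus D_R$, so $\mathcal E(R)\le CV(r)/r^2$. Thus (a) implies (3). For (b), apply Theorem B(i) with $N(R)=CR^{2/\nu}(\log(e+R))^{1/\nu}$.

Let $\mu=2$. Then $\rho=\sqrt c\,\log(1+r)$. Under (a), summing over dyadic annuli gives $m(R)=O(R^{2+2/\nu})$, so (3) holds. For (b), take $N(R)=CR^{2/\nu}$. ∎

## 6. Sharpness

If $\varphi>0$ is $C^2$, then $a=-\Delta\varphi/(H\varphi)$ satisfies (2). Indeed, integration by parts gives

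$$\int|\nabla\phi|^2-H\int a\phi^2=\int\varphi^2|\nabla(\phi/\varphi)|^2.$$

The next lemma takes $\varphi$ to be the square root of a superharmonic function, as in the construction of optimal Hardy weights in [DFP].

**Lemma 5.** *Let $A<H-1$, and let $W>0$ be $C^2$ with $\Delta W<0$. Put*

$$u=W^{1/p},\qquad a=\frac{-\Delta W}{2HW}+\frac{|\nabla W|^2}{4HW^2},\qquad b=\Big(\frac1{2H}-\frac1p\Big)\frac{-\Delta W}{W^{1+\nu}}.$$

*Then $a,b>0$, condition (2) holds, and $u$ satisfies (1) with equality.*

*Proof.* Positivity is clear, since $p>2H$. We have $a=-\Delta\sqrt W/(H\sqrt W)$, which gives (2). For $h=p^{-1}\log W$,

$$\Delta h+k|\nabla h|^2+a=\Big(\frac1{2H}-\frac1p\Big)\frac{-\Delta W}W+\Big(\frac1{4H}-\frac1p+\frac k{p^2}\Big)\frac{|\nabla W|^2}{W^2}.$$

The last bracket vanishes because $p^2-4Hp+4Hk=0$. The remaining term equals $bu^\delta$, since $u^\delta=W^\nu$. ∎

### Proof of Theorem C

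Put $\Sigma(\rho)=\rho^{1+2/\nu}\ell(\rho)$. Choose a complete rotationally symmetric metric on $\mathbb R^n$, Euclidean near the origin, whose geodesic spheres have area

$$S(r)=\beta(r)^{-1/2}\,\Sigma(\rho)\qquad\text{for }\rho\ge1.$$

In this region,

$$\beta S\,dr=\Sigma\,d\rho,\qquad \frac{dr}S=\frac{d\rho}\Sigma.$$

Hence $\mathcal E(R)\asymp R^{2/\nu}\ell(R)$, and $m$ grows polynomially.

It suffices to construct examples with $b\asymp\beta$. Replacing $(u,b)$ by $(\varepsilon u,\varepsilon^{-\delta}b)$ for small $\varepsilon$ then gives $b\ge\beta$.

**Case $A<H-1$.** Let $f>0$ be smooth and radial, with

$$f=\beta\,\big(\rho^{2/\nu}\ell(\rho)\big)^{-1-\nu}\qquad\text{for }\rho\ge1.$$

Then $\int_{\{\rho\ge1\}}f=\int_1^\infty\ell^{-\nu}d\rho/\rho<\infty$. Define

$$W(r)=\int_r^\infty\frac1{S(\xi)}\Big(\int_{B_\xi}f\Big)d\xi.$$

This function is positive and solves $-\Delta W=f$. It is smooth at the origin by elliptic regularity. Since $\ell$ is non-decreasing and doubling,

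$$W\asymp\int_\rho^\infty\frac{d\xi}{\Sigma(\xi)}\asymp\frac1{\rho^{2/\nu}\ell(\rho)}\qquad(\rho\ge1).$$

Lemma 5 therefore gives a solution with $b\asymp\beta$.

For $\rho\ge1$ we also have

$$\frac fW\le\frac{C\beta}{\rho^2},\qquad \frac{|\nabla W|}W\le\frac C{SW}\le\frac{C'\sqrt\beta}\rho.$$

So $a\le C\beta\rho^{-2}$ there. Consequently $a\le Cb$ on $M$, and

$$\int_{D_R}a\le C+C\int_1^R\rho^{-2}\Sigma\,d\rho\le C'R^{2/\nu}\ell(R).$$

Since $m$ grows polynomially, both (i) and (ii) hold.

**Case $A=H-1$.** Put $\vartheta=\nu\omega=\nu/(2+\nu)$. Then $\Sigma^{-\vartheta}=\rho^{-1}\ell^{-\nu\omega}$ is integrable on $[1,\infty)$. Choose smooth positive radial functions $\varphi,f$ with

$$\varphi^2=\Sigma^{\vartheta-1},\qquad f=\beta\varphi^{2+2\nu}\qquad\text{for }\rho\ge1.$$

In that region, both $fS\,dr$ and $dr/(S\varphi^2)$ equal $\Sigma^{-\vartheta}d\rho$. Therefore

$$z(r)=1+\int_0^r\frac1{S(\xi)\varphi(\xi)^2}\Big(\int_{B_\xi}f\Big)d\xi$$

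is bounded. It solves $\operatorname{div}(\varphi^2\nabla z)=f$, and so it is smooth.

Put $a=-\Delta\varphi/(H\varphi)$ and $w=\varphi z$. Then (2) holds, and $\Delta w+Haw=f/\varphi$. For $u=w^{1/H}$ and $h=\log u$ we have $\Delta h+H|\nabla h|^2=\Delta w/(Hw)$. Since $k=H$ and $u^\delta=w^{2\nu}$, equality holds in (5) with

$$b=\frac f{H\varphi^{2+2\nu}z^{1+2\nu}}\asymp\beta.$$

This completes the proof. ∎

In particular, the exponents in the Corollary's bounds on $V$ in (a) and on $\int a_+$ in (b) cannot be raised, including the logarithmic ones. To see this, take $\ell=(\log(e+R))^{1/\nu+\varepsilon}$ if $\mu<2$, and $\ell=R^\varepsilon$ if $\mu=2$.

**Remark 1 (an exact criterion).** Let $\mathrm{Ric}\ge0$, $b\equiv1$ and $A<H-1$. Then (1) has only the zero solution for every $a$ satisfying (2) if and only if

$$\int^\infty r^{1+2\nu}V(r)^{-\nu}dr=\infty.$$

Sufficiency is part (a) of the Corollary. Conversely, [GSV, Corollary 1.2] shows that when $\mathrm{Ric}\ge0$ and this integral converges, there is a positive $C^2$ solution of $-\Delta W\ge W^{1+\nu}$. Lemma 5 and a scaling of $u$ turn it into a positive solution of (1) with $b\equiv1$.

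The same transformation shows that, on an arbitrary complete manifold, Theorem A contains the Lane–Emden criterion of [QS] for $C^2$ solutions.

**Remark 2 (necessity of $A\le H-1$).** Let $k=1+A>H$, let $M$ be arbitrary, and let $b>0$ be smooth. Choose $\psi\in C_c^\infty(M)$ equal to $1$ on a ball. Choose a smooth $\varphi>0$ with $\varphi-1$ compactly supported in that ball. Then $a=-\Delta\varphi/(H\varphi)$ has compact support and satisfies (2). However,

$$\int|\nabla(\varphi\psi)|^2-k\int a(\varphi\psi)^2=\int|\nabla\psi|^2-\Big(\frac kH-1\Big)\int|\nabla\varphi|^2,$$

which is negative when $\int|\nabla\varphi|^2$ is large.

We now use the existence theorem quoted at the start of [PRS, §2]. It states that if $\tilde a$ and $\tilde b>0$ are locally Hölder, $q>1$, and $-\Delta-\tilde a$ has negative bottom of the spectrum, then $\Delta w+\tilde aw=\tilde bw^q$ has a positive $C^2$ solution. Apply it with $\tilde a=ka$, $\tilde b=kb$ and $q=1+\delta/k$. Then $u=w^{1/k}$ is a positive solution of (1).
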